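\documentclass[a4paper,UKenglish,cleveref]{lipics-v2019}

\title{The Size of Set Quotients in Univalent Foundations}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{The Size of Set Quotients in UF}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Type theory}
\ccsdesc[500]{Theory of computation~Constructive mathematics}
\keywords{set quotients, set replacement, predicativity, independence,
  univalent foundations}
\nolinenumbers
\hideLIPIcs

\usepackage{mathtools}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\crefname{construction}{Construction}{Constructions}
\Crefname{construction}{Construction}{Constructions}

\newcommand{\defeq}{\mathrel{\vcentcolon\equiv}}
\newcommand{\U}{\mathcal U}
\newcommand{\Zero}{\mathbf 0}
\newcommand{\One}{\mathbf 1}
\newcommand{\Two}{\mathbf 2}
\newcommand{\Nat}{\mathbf N}
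\newcommand{\Rat}{\mathbf Q}
\newcommand{\Real}{\mathbf R}
\newcommand{\trunc}[1]{\lVert #1\rVert}
\newcommand{\UF}{\mathsf{UF}}
\newcommand{\IUF}{\mathsf{IUF}}
\newcommand{\Gen}{\mathsf{Gen}}
\newcommand{\Eff}{\mathsf{Eff}}
\newcommand{\Coeq}{\mathsf{Coeq}}
\newcommand{\Quot}{\mathsf{Quot}}
\newcommand{\Null}{\mathsf{Null}}
\newcommand{\Acc}{\mathsf{Acc}}
\newcommand{\WLPO}{\mathsf{WLPO}}
\newcommand{\Wty}{\mathsf W}
\newcommand{\Mty}{\mathsf M}
\newcommand{\ssup}{\mathsf{sup}}
\newcommand{\fst}{\mathsf{pr}_1}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\const}{\mathsf{const}}
\newcommand{\clE}{\mathsf E}
\newcommand{\clS}{\mathsf S}
\newcommand{\clD}{\mathsf D}

\begin{document}

\maketitle

\begin{abstract}
  We determine how large set quotients have to be in univalent foundations.
  Given univalence and propositional truncations, quotients can be built from
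  equivalence classes, but they live one universe higher than the relation. It
  is customary to remove this increase by assuming resizing, higher inductive
  types or set replacement. We show that some extra assumption is necessary, in
  every universe. It is consistent that no universe is closed under set
  quotients, and even that no universe has coequalizers in its category of
  sets. More precisely, one may prescribe, independently for each universe,
  whether it has effective quotients, coequalizers but not effective quotients,
  or neither. Propositional resizing closes every universe other than the first
  under quotients. We show that this exception cannot be removed: it is
  consistent with propositional resizing that the first universe contains no
  copy of the real numbers. Our models are obtained by shrinking the universes
  of an \(\infty\)-topos.
\end{abstract}

\section{Introduction}

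In univalent foundations~\cite{HoTTbook,Voevodsky2015} the quotient of a type by
an equivalence relation can be defined, as in set theory, to be the set of
equivalence classes. This construction is due to Voevodsky and needs only
extensionality principles and propositional truncations. Its drawback is its
size. An equivalence class is a map into a type of propositions, and the
propositions of a universe \(\U_n\) form a type in \(\U_{n+1}\). So the quotient
of a small type by a small relation is locally small, but large. For instance,
the rational Cauchy sequences live in \(\U_0\), while the real numbers built
from them live in \(\U_1\).

There are three standard remedies. One can add resizing
principles~\cite{Voevodsky2011}, add quotients or pushouts as higher inductive
types~\cite{HoTTbook,Rijke2017}, or postulate a replacement
axiom~\cite{Rijke2022}. Developments that adopt none of these globally carry the
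existence of small set quotients as a separate hypothesis, or work to avoid
it~\cite{deJongEscardo2023,deJongEscardo2026,BezemEtAl2026}. To our knowledge,
it has remained open whether any remedy is needed, or whether a better
construction would keep quotients in their universe.

In this work we show that there is no such construction, at any universe level.
This remains so if we give up effectivity and ask for the universal property
only with respect to sets in the same universe, and the failure occurs already
for quotients of the two-element type. In fact the universes are entirely
independent of each other in this respect (\cref{main}). As consequences, two
small ordinals need not have a small upper bound, and the iterative sets need
not satisfy the pairing axiom. With propositional resizing only the first
universe is in question, and we show that it need not contain the real numbers
(\cref{reals-large}). Together, these results give the exact universe levels at
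which quotients can be proved to exist (\cref{levels}).

Our method is to start from a model that has all quotients and to shrink its
universes. The difficulty is that each shrunken universe must be an element of
the next. If the first universe retained all propositions, then the second would
contain the type of all propositions, and hence all its quotients. We therefore
make new propositions available at every level. These are \emph{generic}
propositions, which are invisible to the universes below.

\paragraph*{Organization}
\emph{\Cref{foundations}}: The type theory.
\emph{\Cref{impredicativity}}: Resizing, W-types, models in \(\infty\)-toposes.
\emph{\Cref{quotients}}: Effective quotients and coequalizers.
\emph{\Cref{subuniverses}}: Null and separated types, hierarchies,
relativization.
\emph{\Cref{without-resizing}}: Generic propositions, three kinds of universe,
the independence theorem, examples.
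\emph{\Cref{with-resizing}}: The real numbers, optimal universe levels.
\emph{\Cref{conclusion}}: Summary and open questions.

\paragraph*{Related Work}
Voevodsky's construction is presented
in~\cite{HoTTbook,RijkeSpitters2015,Escardo2019}. Rijke~\cite{Rijke2017} showed
that it can be made small in any universe that is closed under pushouts. The
closest earlier work is that of de~Jong and
Escard\'o~\cite{deJongEscardo2023}. They analyse the universe levels of the
construction without resizing, and prove that small set quotients are equivalent
to set replacement. These are upper bounds and equivalences, and we supply the
lower bounds. Li~\cite{Li2015} studies a different obstruction, namely that one
cannot define a choice of representatives for the Cauchy reals. This does not
exclude a small type of reals.

Independence results are known for resizing. Uemura~\cite{Uemura2019} refutes it
for a universe of cubical assemblies, and an argument of Swan, reported
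in~\cite{deJongEscardo2026}, shows that even a weak form of it is unprovable for
reasons of proof-theoretic strength. Quotients, by contrast, are available in
the constructive cubical model~\cite{CoquandHuberMortberg2018}.

The null and separated types that we use come from the theory of
modalities~\cite{RijkeShulmanSpitters2020,ChristensenEtAl2020}. It is known that
the types that are null for a family of propositions form a model of univalent
type theory~\cite{RijkeShulmanSpitters2020,CoquandRuchSattler2021}, and our
relativization is a syntactic translation in the style
of~\cite{BoulierPedrotTabareau2017}. It is also classical that the separated
objects of a topos form a quasitopos, in which equivalence relations need not be
effective~\cite{Johnstone2002}. This is the idea behind the second of our three
kinds of universe. Our contribution is to make such classes into a hierarchy of
univalent universes, and to find a class that is closed under the type formers
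but lacks coequalizers altogether.

\section{Foundations}\label{foundations}

We write \(\UF\) for the following type theory, whose conventions on universes
are those of~\cite{deJongEscardo2021,deJongEscardo2023}. Its base is intensional
Martin-L\"of type theory with \(\Pi\), \(\Sigma\), \(+\), identity types and
non-cumulative universes \(\U_0 : \U_1 : \U_2 : \cdots\), indexed by the natural
numbers of the metatheory. A type formed from types in \(\U_m\) and \(\U_n\)
lives in \(\U_{\max(m,n)}\). We have \(\Nat : \U_0\), and each universe has an
empty type \(\Zero\) and a unit type \(\One\). We put
\(\Two \defeq \One + \One\). To this base we add:
\begin{enumerate}[(i)]
\item function extensionality, and univalence of every universe;
\item for \(X : \U_n\), a propositional truncation \(\trunc X : \U_n\) that
  eliminates into the propositions of every universe;
\item for \(A : \U_m\) and \(B : A \to \U_n\), a W-type
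  \(\Wty(A,B) : \U_{\max(m,n)}\) with induction into every universe, whose
  computation rule is given by an identification.
\end{enumerate}
Our terminology is that of~\cite{HoTTbook}. In particular, \(\exists\) and
\(\lor\) are the truncations of \(\Sigma\) and~\(+\). The set of propositions in
\(\U_n\) is denoted by \(\Omega_n : \U_{n+1}\).

\begin{definition}[Copy]
  A \emph{copy} of a type \(X\) in \(\U_n\) is a type in \(\U_n\) that is
  equivalent to~\(X\).
\end{definition}

Multiplying by a unit type gives copies in all higher universes, and we pass to
such copies without comment. Consistency statements are proved in ZFC with a
proper class of inaccessible cardinals.

\section{Impredicativity}\label{impredicativity}

Although our main theorem is about \(\UF\), its models are built inside an
impredicative theory.

\begin{definition}[Resizing, \(\IUF\)]
  \emph{Propositional resizing}, or \emph{resizing} for short, is the scheme
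  saying that every proposition, in any universe, has a copy in \(\U_0\). The
  theory \(\IUF\) is \(\UF\) with resizing and the axiom that \(\Omega_0\) has a
  copy in \(\U_0\).
\end{definition}

We will need an explicit description of W-types under resizing. The description
is familiar from topos theory, and impredicative constructions of inductive
types in univalent type theory are discussed in~\cite{Shulman2018}.

\begin{definition}[Accessibility, \(\Acc\)]
  Assume resizing, and let \(\prec\) be a proposition-valued relation on \(X\).
  A predicate on \(X\) is \emph{inductive} if it holds at \(x\) whenever it
  holds at all \(y \prec x\). We write \(\Acc(x)\) for a copy in \(\U_0\) of the
  proposition that every inductive \(S : X \to \Omega_0\) holds at \(x\).
\end{definition}

The predicate \(\Acc\) is inductive, and by resizing it implies every inductive
predicate in any universe. In particular, it implies the inductive predicate
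\(x \mapsto \prod_{y \prec x}\Acc(y)\).

\begin{construction}[\(\Mty(A,B)\), cf.~\cite{AhrensCapriottiSpadotti2015}]
  \label{M-type}
  Given a family \(B\) over \(A\), put \(F(X) \defeq \sum_{a : A}(B(a) \to X)\).
  Let \(r_0 : F(\One) \to \One\) be the unique map, let
  \(r_{k+1} \defeq F(r_k)\), and define
  \[
    \Mty(A,B) \defeq \sum_{x : \prod_{k : \Nat}F^k(\One)}\ \prod_{k : \Nat}
    r_k(x_{k+1}) = x_k .
  \]
  By~\cite{AhrensCapriottiSpadotti2015} there is an equivalence
  \(\ssup : F(\Mty(A,B)) \simeq \Mty(A,B)\). The same paper proves the indexed
  version: given families \(A_j\) and \(B_j\) for \(j : J\), and indices
  \(\nu(j,a,b) : J\), there is a family \(T\) with
  \(T(j) \simeq \sum_{a : A_j}\prod_{b : B_j(a)} T(\nu(j,a,b))\). Neither result
  uses W-types. We equip \(\Mty(A,B)\) with the relation for which
  \(y \prec \ssup(a,f)\) means \(\exists_{b : B(a)}\, y = f(b)\). \lipicsEnd
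\end{construction}

\begin{lemma}\label{W-from-M}
  Assume resizing, but not the existence of W-types. Then
  \(W \defeq \sum_{x : \Mty(A,B)}\Acc(x)\) is a W-type for \(A\) and \(B\).
  Hence it is equivalent to any other such W-type.
\end{lemma}
\begin{proof}
  A tree \(\ssup(a,f)\) is accessible if and only if every \(f(b)\) is. So
  \(\ssup\) restricts to an equivalence \(F(W) \simeq W\), and \(W\) satisfies
  induction for families of propositions.

  Let \(E\) be any family over \(W\), with a step function giving
  \(h(a,f,g) : E(\ssup(a,f))\) for \(g : \prod_b E(f(b))\). The indexed version
  of \cref{M-type} provides types \(T(w,x)\), for \(w : W\) and \(x : E(w)\),
  such that
  \[
    T(\ssup(a,f),x) \simeq \sum_{g}\,\bigl(x = h(a,f,g)\bigr) \times
    \prod_{b} T(f(b),g(b)).
  \]
  Summing over \(x\) gives
  \(\sum_x T(\ssup(a,f),x) \simeq \prod_b\sum_y T(f(b),y)\). By induction for
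  propositions, \(\sum_x T(w,x)\) is contractible for every \(w\). Let \(s(w)\)
  be the first component of its centre. At \(\ssup(a,f)\), the second component
  yields some \(g\) with \(s(\ssup(a,f)) = h(a,f,g)\), together with elements of
  \(T(f(b),g(b))\). By contractibility \(g = s \circ f\), which gives the
  computation rule.
\end{proof}

Our source of models is the following theorem.

\begin{theorem}[{Shulman~\cite[Theorem~11.2 and Proposition~11.3]{Shulman2019}}]
  \label{shulman}
  Every Grothendieck \(\infty\)-topos is presented by a model category that
  interprets Martin-L\"of type theory with \(\Pi\), \(\Sigma\), \(+\), identity
  types, \(\Zero\), \(\One\), \(\Nat\) and function extensionality, with a
  sequence of univalent universes that are closed under these type formers and
  satisfy propositional resizing.
\end{theorem}

In this interpretation a type in context \(\Gamma\) is a map into \(\Gamma\),
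and a proposition is a monomorphism. The formers \(\Sigma\) and \(\Pi\) are the
adjoints of pullback, identity types are diagonals, and \(\Nat\) is the
countable coproduct of terminal objects. The \(n\)-th universe classifies the
maps with \(\kappa_n\)-small fibres, for sufficiently large inaccessible
cardinals \(\kappa_0 < \kappa_1 < \cdots\).

\begin{corollary}\label{topos-models}
  Every Grothendieck \(\infty\)-topos interprets \(\IUF\), with propositional
  truncations given by images.
\end{corollary}
\begin{proof}
  Discard the first universe of \cref{shulman} and renumber. By resizing, the
  propositions of the discarded universe form a copy of \(\Omega_0\) in
  \(\U_0\). Define \(\trunc X\) to be a copy of
  \(\prod_{P : \Omega_0}((X \to P) \to P)\). By resizing it eliminates into all
  propositions. It is therefore the least subobject of the context through which
  \(X\) factors. W-types are given by \cref{W-from-M}.
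\end{proof}

\section{Set Quotients}\label{quotients}

Fix a type \(X : \U_m\) and an equivalence relation
\(R : X \to X \to \Omega_n\). A map \(f\) on \(X\) \emph{respects} \(R\) if
\(R(x,y)\) implies \(f(x) = f(y)\).

\begin{definition}[Effective quotient]
  An \emph{effective quotient} of \(X\) by \(R\) is a set \(Q\) with a
  surjection \(\eta : X \to Q\) such that \(\eta(x) = \eta(y)\) holds if and
  only if \(R(x,y)\) does.
\end{definition}

\begin{definition}[\(\U_k\)-coequalizer]
  A \emph{\(\U_k\)-coequalizer} of \(R\) is a set \(Q : \U_k\) with a map
  \(\eta : X \to Q\) that respects \(R\), such that every map that respects
  \(R\) and has values in a set in \(\U_k\) factors uniquely through \(\eta\).
\end{definition}

An effective quotient has this universal property for sets in all
universes~\cite[Section~3]{deJongEscardo2023}. So an effective quotient in
\(\U_k\) is a \(\U_k\)-coequalizer. Both kinds of quotient are unique up to
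unique equivalence, and so by univalence it does not matter whether their
existence is expressed with \(\Sigma\) or with \(\exists\).

\begin{construction}[Voevodsky's quotient \(X/R\)]\label{voevodsky}
  Let \(X/R\) be the image of the map \(R : X \to (X \to \Omega_n)\). By
  extensionality, \(R(x) = R(y)\) holds if and only if \(R(x,y)\) does, so that
  \(X/R\) is an effective quotient. It lives in \(\U_{\max(m,n+1)}\). With
  resizing we may replace \(\Omega_n\) by \(\Omega_0\) and get a copy in
  \(\U_{\max(m,1)}\). In \(\IUF\) we get a copy in \(\U_m\). \lipicsEnd
\end{construction}

\begin{example}[\(\Two/P\)]\label{two-mod-P}
  A proposition \(P\) determines the equivalence relation
  \(R_P(x,y) \defeq (x = y) \lor P\) on \(\Two\), and we write \(\Two/P\) for
  the quotient. A map from \(\Two\) to a set respects \(R_P\) precisely when it
  coequalizes the two constant maps \(P \rightrightarrows \Two\).

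  Suppose that a set \(Y : \U_n\) has points \(a\) and \(b\) such that \(a = b\)
  is equivalent to \(P\). Then the image of the corresponding map
  \(\Two \to Y\) is an effective quotient of \(\Two\) by \(R_P\) in \(\U_n\).
  \lipicsEnd
\end{example}

\begin{definition}[\(\Eff_n\), \(\Coeq_n\)]
  The principle \(\Eff_n\) says that every \(\Omega_n\)-valued equivalence
  relation on a type in \(\U_n\) has an effective quotient in \(\U_n\). The
  principle \(\Coeq_n\) says that every such relation has a
  \(\U_n\)-coequalizer. We write \(\Eff^\Two_n\) and \(\Coeq^\Two_n\) for their
  restrictions to the relations \(R_P\) with \(P : \Omega_n\).
\end{definition}

The strongest of the four principles is \(\Eff_n\). It is equivalent to
\emph{set replacement} for \(\U_n\): the image of a map from a type in \(\U_n\)
to a set whose identity types have copies in \(\U_n\) has a copy in
\(\U_n\)~\cite[Section~3]{deJongEscardo2023}. The weakest is \(\Coeq^\Two_n\),
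which holds as soon as the category of sets in \(\U_n\) has coequalizers.

\section{Subuniverses}\label{subuniverses}

We now describe how to obtain new models by discarding types from the universes.

\subsection{Null and Separated Types}

\begin{definition}[Null, separated]
  Let \(K\) be a type. A type \(A\) is \emph{\(K\)-null} if the map
  \(\const : A \to (K \to A)\) is an equivalence. It is \emph{\(K\)-separated}
  if its identity types are \(K\)-null.
\end{definition}

A proposition \(P\) is \(K\)-null if and only if \((K \to P) \to P\). Every
proposition is \(K\)-separated, as its identity types are contractible. The
first two parts of the next lemma are
standard~\cite{RijkeShulmanSpitters2020,ChristensenEtAl2020}.

\begin{lemma}\label{null-closure}
  Let \(K\) be any type.
  \begin{enumerate}[(i)]
  \item The \(K\)-null types are closed under \(\Sigma\), identity types, and
    products indexed by arbitrary types. In particular, they are
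    \(K\)-separated.
  \item The \(K\)-separated types have the same closure properties.
  \item Assume resizing, and let \(B\) be any family over \(A\). If \(A\) is
    \(K\)-separated, then so is \(\Wty(A,B)\). If \(A\) and the propositions
    \(\Acc(x)\), for \(x : \Mty(A,B)\), are \(K\)-null, then so is
    \(\Wty(A,B)\).
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (i), the maps \(\const\) for sums and identity types are the composites
  \begin{align*}
    \textstyle\sum_{a}B(a) &\simeq \textstyle\sum_{a}(K \to B(a))
      \simeq \sum_{f : K \to A}\prod_{z}B(f(z))
      \simeq \bigl(K \to \sum_a B(a)\bigr),\\
    (x = y) &\simeq (\const(x) = \const(y)) \simeq (K \to x = y),
  \end{align*}
  and for products we exchange the two arguments. Part (ii) follows, because the
  identity types of sums and products are sums and products of identity types.
  For (iii), suppose that \(A\) is null, or separated. Then so is every
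  \(F^k(\One)\), by induction on \(k\), and hence so is \(\Mty(A,B)\). Now apply
  \cref{W-from-M} and closure under \(\Sigma\).
\end{proof}

\subsection{Relativization}

In this subsection \(H\) is an extension of \(\UF\) by constants and axioms.

\begin{definition}[Class]
  A \emph{class} \(G\) consists of closed terms \(G : \U_k \to \Omega_k\), one
  for each \(k\), such that \(H\) proves that \(G(A)\) implies \(G(B)\) whenever
  \(A\) and \(B\) are equivalent types, in any two universes. We write
  \(A \in G\) for \(G(A)\).
\end{definition}

\begin{remark}\label{finite-types}
  Suppose that a class contains \(\Nat\) and is closed under \(\Sigma\) and
  identity types. Then it contains \(\Zero \simeq (0 = 1)\),
  \(\One \simeq (0 = 0)\) and \(\Two \simeq \sum_{k : \Nat}(k^2 = k)\). It is
  also closed under \(+\), since binary sums are sums indexed by \(\Two\).
\end{remark}

\begin{definition}[Hierarchy, \(\U_n^G\)]\label{hierarchy}
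  A \emph{hierarchy} \(G\) is a sequence of classes \(G_0,G_1,\dots\) such that
  \(H\) proves the following for each \(n\):
  \begin{enumerate}[(i)]
  \item \(\Nat \in G_n\) and \(G_n \subseteq G_{n+1}\);
  \item if \(A \in G_n\), then \(\trunc A\) and the identity types of \(A\) are
    in \(G_n\);
  \item if \(A \in G_n\) and \(B(a) \in G_n\) for all \(a : A\), then
    \(\sum_a B(a)\), \(\prod_a B(a)\) and \(\Wty(A,B)\) are in \(G_n\);
  \item the type \(\U_n^G \defeq \sum_{A : \U_n}(A \in G_n)\) is in \(G_{n+1}\).
  \end{enumerate}
\end{definition}

\begin{construction}[Relativization \(A^G\)]
  Given a hierarchy \(G\), we translate each term \(t\) of \(\UF\), written with
  all its type and level annotations, to a term \(t^*\) of \(H\). A type
  \(A : \U_n\) is translated to an element \(A^* : \U_n^G\), and we put
  \(A^G \defeq \fst(A^*)\). The clauses for universes and products are
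  \[
    \U_n^* \defeq (\U_n^G, u_n), \qquad
    \Bigl(\prod_{x : A}B\Bigr)^* \defeq
    \Bigl(\prod_{x : A^G}B^G,\ \pi_{m,n}(A^*,\lambda x.B^*)\Bigr).
  \]
  Here \(u_n\) is a fixed closed proof of (iv). Likewise \(\pi_{m,n}\) is a
  fixed closed proof, obtained from (i) and (iii), that the product of a family
  in \(\U_n^G\) over a type in \(\U_m^G\) is in \(G_{\max(m,n)}\). The remaining
  type formers are treated in the same way, using \cref{finite-types}.
  Variables, constructors and eliminators are translated to themselves, with
  each annotation or motive \(A\) replaced by \(A^G\). \lipicsEnd
\end{construction}

We say that a closed type \(A\) \emph{holds in \(G\)} if \(H\) proves \(A^G\).
For the statements that concern us, \(A^G\) is \(A\) with each quantifier over
\(\U_n\) restricted to the types in \(G_n\). Notions that do not mention
universes, such as being a set, a surjection or an effective quotient, keep
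their meaning.

\begin{theorem}\label{relativization}
  If \(H\) is consistent and \(G\) is a hierarchy, then \(\UF\) remains
  consistent when all statements that hold in \(G\) are added to it.
\end{theorem}
\begin{proof}
  The translation commutes with substitution, as the auxiliary proofs are closed
  terms. It sends each computation rule to an instance of the same rule, and so
  it preserves judgemental equality. Since \((\U_n)^G \equiv \U_n^G\), induction
  on derivations shows that \(t : A\) gives \(t^* : A^G\), provided that the
  axioms can be translated.

  Function extensionality and the principles for truncations and W-types
  translate to instances of themselves. For univalence, let \(A,B : \U_n^G\). By
  path induction, the translation of the canonical map is homotopic to the
  composite
  \[
    (A = B) \to (\fst A = \fst B) \to (\fst A \simeq \fst B).
  \]
  The first map is an equivalence because \(G_n\) is proposition-valued, and the
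  second is one by univalence in \(H\). The added statements have provable
  translations by assumption. Finally \(\Zero^G \equiv \Zero\), so that a
  contradiction would translate to a contradiction in \(H\).
\end{proof}

\section{Quotients Without Resizing}\label{without-resizing}

We first extend \(\IUF\) by a supply of independent propositions, and then use
them to define hierarchies.

\subsection{Generic Propositions}

\begin{definition}[The theory \(\Gen\)]\label{gen}
  We extend \(\IUF\) by a constant \(p : \Nat \to \Omega_0\), whose values we
  call the \emph{generic propositions}. Using a pairing bijection
  \(\langle -,-\rangle\), we enumerate them as
  \[
    d_{n,m} \defeq p_{2\langle n,m\rangle}, \qquad
    e_{n,m} \defeq p_{2\langle n,m\rangle+1},
  \]
  and we say that \(d_{n,m}\) and \(e_{n,m}\) have \emph{rank} \(n\). Ranks, and
  distinctness of generic propositions, always refer to their indices. The
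  theory \(\Gen\) has the following axioms, where \(i,j,n : \Nat\) and the types
  range over any universe.
  \begin{description}
  \item[(G1)] The type \(\Nat\) is \(p_i\)-null.
  \item[(G2)] If \(j \neq i\), then \(p_j\) is \(p_i\)-null.
  \item[(G3)] For every type \(A\), if \(p_i \to \trunc A\), then
    \(\trunc{p_i \to A}\).
  \item[(G4)] For every \(p_i\)-null type \(A\) and predicate \(\varphi\) on
    \(A\), if \(\prod_{x : A}(p_i \lor \varphi(x))\), then
    \(p_i \lor \prod_{x : A}\varphi(x)\).
  \item[(G5)] For every relation \(\prec\) on a type \(X\) and every \(x : X\),
    the proposition \(\Acc(x)\) is \(p_i\)-null.
  \item[(G6)] We have \(\lnot\prod_{m : \Nat}(d_{n,m} \lor e_{n,m})\).
  \end{description}
\end{definition}

Axiom (G4) is an instance of the constant domain scheme of Kripke
semantics~\cite{Goernemann1971}.

\begin{theorem}\label{gen-consistent}
  The theory \(\Gen\) is consistent.
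\end{theorem}
\begin{proof}
  A \emph{world} is a finite set of natural numbers, and worlds are ordered by
  inclusion. The covariant functors from worlds to spaces form an
  \(\infty\)-topos, which interprets \(\IUF\) by \cref{topos-models}. The type
  \(\Nat\) is a constant functor, and we let \(p\) classify its subfunctor
  \(w \mapsto w\).

  The axioms are universally quantified propositions, and the representable
  functors generate the \(\infty\)-topos. So it suffices to check them for
  parameters given at an arbitrary world \(w_0\). A type parameter \(A\) is then
  a functor on the worlds containing \(w_0\), and below we consider only those
  worlds. A predicate on \(A\) is a choice of connected components of the spaces
  \(A(w)\) that is closed under the transition maps, which we leave implicit.
  Images and unions of subobjects are computed pointwise, and we have the usual
  forcing clauses:
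  \begin{itemize}
  \item \(w \Vdash p_i\) if and only if \(i \in w\);
  \item \(w \Vdash \trunc A\) if and only if \(A(w)\) is non-empty;
  \item \(w \Vdash \varphi \lor \psi\) if and only if \(w \Vdash \varphi\) or
    \(w \Vdash \psi\);
  \item \(w \Vdash \prod_{x : A}\varphi(x)\) if and only if
    \(v \Vdash \varphi(x)\) for all \(v \supseteq w\) and \(x \in A(v)\).
  \end{itemize}
  The product of \(p_i\) with the functor represented by \(w\) is represented by
  \(w \cup \{i\}\). Hence
  \begin{equation*}\tag{\(\dagger\)}\label{shift}
    (p_i \to A)(w) \simeq A(w \cup \{i\}),
  \end{equation*}
  and under this equivalence \(\const\) is the transition map. As equivalences
  are detected pointwise, \(w\) forces that \(A\) is \(p_i\)-null if and only if
  \(A(v) \to A(v \cup \{i\})\) is an equivalence for all \(v \supseteq w\).

  This gives (G1) and (G2) at once. By \eqref{shift}, each side of (G3) is
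  forced at \(w\) precisely when \(A(w \cup \{i\})\) is non-empty. Axiom (G6)
  holds because every world is finite.

  For (G4), suppose that \(w\) forces the hypotheses. If \(i \in w\), we are
  done. Otherwise, let \(v \supseteq w\) and \(x \in A(v)\), and put
  \(v' = v \setminus \{i\}\), which still contains \(w\). The map
  \(A(v') \to A(v)\) is an equivalence, so \(x\) is in the component of the
  image of some \(x' \in A(v')\). We have \(v' \Vdash p_i \lor \varphi(x')\) and
  \(i \notin v'\). Hence \(v' \Vdash \varphi(x')\), and so
  \(v \Vdash \varphi(x)\). Thus \(w \Vdash \prod_x\varphi(x)\).

  For (G5), a \emph{descent} from \(x \in X(w)\) consists of worlds
  \(w = v_0 \subseteq v_1 \subseteq \cdots\) and points \(x_k \in X(v_k)\) with
  \(x_0 = x\) and \(v_{k+1} \Vdash x_{k+1} \prec x_k\) for all \(k\).
  \begin{claim*}
    We have \(w \Vdash \Acc(x)\) if and only if there is no descent from
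    \(x \in X(w)\).
  \end{claim*}
  \begin{claimproof}
    A descent from the image of \(x\) in a later world gives a descent from
    \(x\), by changing its first term. So the points without a descent form a
    predicate on \(X\). This predicate is inductive, because the tail of a
    descent is a descent. Therefore it contains \(\Acc\). Conversely, suppose
    that \(w\) does not force \(\Acc(x)\). As \(\Acc\) is inductive, there are
    \(v \supseteq w\) and \(y \in X(v)\) such that \(v\) forces \(y \prec x\) but
    not \(\Acc(y)\). Repeating this step produces a descent.
  \end{claimproof}
  Adding \(i\) to every world turns a descent from \(x \in X(w)\) into a descent
  from its image in \(X(w \cup \{i\})\). So \(w \cup \{i\} \Vdash \Acc(x)\)
  implies \(w \Vdash \Acc(x)\), which is (G5) by \eqref{shift}.
\end{proof}

For the constructions and lemmas in the rest of this section we work in
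\(\Gen\).

\begin{lemma}\label{generic-closure}
  Let \(q\) be a generic proposition.
  \begin{enumerate}[(i)]
  \item The \(q\)-null types include \(\Nat\) and \(\Two\), and are closed under
    \(+\), truncations and W-types.
  \item If \(X\) is \(q\)-null and \(R\) is an equivalence relation on \(X\)
    with \(q\)-null values, then \(X/R\) is \(q\)-null.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The claims about \(\Nat\), \(\Two\) and \(+\) follow from (G1) and
  \cref{finite-types}, and the one about W-types from (G5) and
  \cref{null-closure}(iii). If \(A\) is \(q\)-null, then \(q \to \trunc A\)
  implies \(\trunc{q \to A}\) by (G3), and hence \(\trunc A\).

  For (ii), the map \(\const : X/R \to (q \to X/R)\) is a map of sets, so it is
  enough to show that it is injective and surjective. Injectivity can be checked
  on elements of the form \(\eta(x)\). If
  \(\const(\eta(x)) = \const(\eta(y))\), then \(q \to R(x,y)\). Hence
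  \(R(x,y)\), and so \(\eta(x) = \eta(y)\).

  For surjectivity, let \(f : q \to X/R\) and consider
  \(A \defeq \sum_{x : X}\prod_{z : q}\eta(x) = f(z)\). As \(\eta\) is
  surjective and \(q\) is a proposition, we have \(q \to \trunc A\). By (G3)
  there exists a map \(q \to A\), and hence a map \(g : q \to X\) with
  \(\eta \circ g = f\). Since \(X\) is \(q\)-null, \(g = \const(x)\) for some
  \(x\), and then \(f = \const(\eta(x))\).
\end{proof}

\subsection{Three Kinds of Universe}

A type in the \(n\)-th universe will be null for all generic propositions of
rank greater than \(n\). The three kinds of universe differ in how their types
may depend on those of rank \(n\).

\begin{construction}[\(\Null_n\), \(\clE_n\), \(\clS_n\), \(\clD_n\)]
  Let \(\Null_n\) be the class of types that are \(q\)-null for every generic
  proposition \(q\) of rank at least \(n\). We define three further classes.
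  \begin{enumerate}[(i)]
  \item The class \(\clE_n\) is \(\Null_{n+1}\).
  \item The class \(\clS_n\) consists of the types in \(\Null_{n+1}\) that are
    \(q\)-separated for every generic \(q\) of rank \(n\). Equivalently, these
    are the types in \(\Null_{n+1}\) whose identity types are in \(\Null_n\).
  \item The class \(\clD_n\) consists of the types \(A \in \Null_{n+1}\) such
    that, for every \(m : \Nat\), the type \(A\) is \(e_{n,m}\)-null and
    \begin{equation*}\tag{\(\ddagger\)}\label{switch}
      e_{n,m} \lor (A \text{ is \(d_{n,m}\)-separated}).
    \end{equation*}
  \end{enumerate}
  Thus \(e_{n,m}\) acts as a switch. When it becomes true, the class \(\clD_n\)
  acquires new members, while its old members, being \(e_{n,m}\)-null, do not
  change. \lipicsEnd
\end{construction}

\begin{lemma}\label{kinds-closure}
  Let \(C\) be one of \(\clE_n\), \(\clS_n\) and \(\clD_n\).
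  \begin{enumerate}[(i)]
  \item We have \(\Null_n \subseteq C \subseteq \Null_{n+1}\).
  \item Let \(B(a) \in C\) for all \(a : A\). If \(A\) is in \(C\), or is a
    generic proposition of rank greater than \(n\), then \(\prod_a B(a) \in C\).
  \item The class \(C\) is closed under \(\Sigma\), identity types, truncations
    and W-types.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Part (i) holds because null types are separated. Each nullity condition and
  each separatedness condition is preserved by all the operations in (ii) and
  (iii), by \cref{null-closure,generic-closure}. This settles \(\clE_n\) and
  \(\clS_n\). For \(\clD_n\) it remains to check \eqref{switch}. Fix \(m\), write
  \(e\) for \(e_{n,m}\), and let ``separated'' mean \(d_{n,m}\)-separated.

  Truncations are always separated. If \(A\) is separated, then so are its
  identity types and \(\Wty(A,B)\). So these types inherit \eqref{switch}
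  from~\(A\).

  For products and sums, the index type \(A\) is \(e\)-null, either by the
  definition of \(\clD_n\) or by (G2). Every \(B(a)\) satisfies \eqref{switch},
  and so (G4) gives
  \[
    e \lor \prod_{a : A}(B(a) \text{ is separated}).
  \]
  Hence \(e\) holds or \(\prod_a B(a)\) is separated. In the case of sums, \(A\)
  satisfies \eqref{switch} as well. So \(e\) holds, or else \(A\) and all the
  \(B(a)\) are separated, and then so is \(\sum_a B(a)\).
\end{proof}

The next proof extends a partial family of types by taking its product, as
in~\cite{RijkeShulmanSpitters2020,Escardo2021}.

\begin{lemma}\label{universe-null}
  Let \(C\) be one of \(\clE_n\), \(\clS_n\) and \(\clD_n\). Then
  \(V \defeq \sum_{A : \U_n}(A \in C)\) is in \(\Null_{n+1}\).
\end{lemma}
\begin{proof}
  Let \(q\) be generic of rank greater than \(n\). By \cref{kinds-closure}(ii),
  the assignment \(B \mapsto \prod_{z : q}B(z)\) defines a map
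  \((q \to V) \to V\). We show that it is inverse to \(\const\). By univalence,
  equivalent types in \(V\) are equal. If \(A : V\), then \(A\) is \(q\)-null,
  so that \((q \to A) = A\). If \(B : q \to V\) and \(z : q\), then \(q\) is
  contractible, so that \(\bigl(\prod_{z' : q}B(z')\bigr) = B(z)\). By function
  extensionality, \(\const\bigl(\prod_{z' : q}B(z')\bigr) = B\).
\end{proof}

\begin{corollary}\label{is-hierarchy}
  Choose \(G_n\) from \(\clE_n\), \(\clS_n\) and \(\clD_n\), arbitrarily for
  each \(n\). Then \(G\) is a hierarchy.
\end{corollary}
\begin{proof}
  We have
  \(\Nat \in \Null_n \subseteq G_n \subseteq \Null_{n+1} \subseteq G_{n+1}\).
  The other conditions of \cref{hierarchy} are
  \cref{kinds-closure,universe-null}.
\end{proof}

\subsection{Independence}

Fix a hierarchy \(G\) as in \cref{is-hierarchy}. The proposition \(d_{n,m}\)
belongs to \(G_n\) whichever choice was made. Indeed, it is null for every other
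generic proposition by (G2), and it is separated for all of them.

\begin{lemma}\label{kind-E}
  If \(G_n = \clE_n\), then \(\Eff_n\) holds in \(G\).
\end{lemma}
\begin{proof}
  Suppose that \(X : \U_n\) and the values of \(R\) are in \(\Null_{n+1}\). Then
  \(X/R\) has a copy in \(\U_n\) by \cref{voevodsky}, and it is in
  \(\Null_{n+1}\) by \cref{generic-closure}(ii).
\end{proof}

\begin{lemma}\label{kind-S}
  If \(G_n = \clS_n\), then \(\Coeq_n\) and \(\lnot\Eff^\Two_n\) hold in \(G\).
\end{lemma}
\begin{proof}
  Let \(R\) be an equivalence relation on a type \(X : \U_n\) in \(\clS_n\), and
  define
  \[
    \overline R(x,y) \defeq \prod_{P : \Omega_0}
    \bigl(P \in \Null_n \to (R(x,y) \to P) \to P\bigr).
  \]
  This is a product of propositions in \(\Null_n\), and hence is in \(\Null_n\).
  By resizing, it is the least proposition in \(\Null_n\), in any universe, that
  is implied by \(R(x,y)\).

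  The relation \(\overline R\) is reflexive because it contains \(R\). It is
  symmetric by minimality, because \(R(x,y)\) implies \(\overline R(y,x)\). For
  transitivity, assume \(R(x,y)\). Then \(R(y,z)\) implies \(\overline R(x,z)\),
  and so minimality gives \(\overline R(y,z) \to \overline R(x,z)\). This
  implication is itself in \(\Null_n\), and so it already follows from
  \(\overline R(x,y)\).

  Let \(Q\) be a copy of \(X/\overline R\) in \(\U_n\). It is in \(\Null_{n+1}\)
  by \cref{generic-closure}(ii). Its identity types are in \(\Null_n\), because
  \(\eta\) is surjective and \(\eta(x) = \eta(y)\) is equivalent to
  \(\overline R(x,y)\). So \(Q \in \clS_n\). If \(Y \in \clS_n\) is a set, then
  its identity types are in \(\Null_n\). Hence any map \(X \to Y\) that respects
  \(R\) also respects \(\overline R\), and factors uniquely through \(Q\). This
  proves \(\Coeq_n\).

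  Now assume the relativization of \(\Eff^\Two_n\) and let \(m : \Nat\). We get
  a set in \(\clS_n\) with points \(a\) and \(b\) such that \(a = b\) is
  equivalent to \(d_{n,m}\). Then \(d_{n,m}\) is \(d_{n,m}\)-null, and so it
  holds. As \(m\) was arbitrary, this contradicts (G6).
\end{proof}

\begin{lemma}\label{kind-D}
  If \(G_n = \clD_n\), then \(\lnot\Coeq^\Two_n\) holds in \(G\).
\end{lemma}
\begin{proof}
  Assume the relativization of \(\Coeq^\Two_n\). Fix \(m : \Nat\), and write
  \(d\) for \(d_{n,m}\) and \(e\) for \(e_{n,m}\). By (G6) it suffices to prove
  \(d \lor e\).
  \begin{claim*}
    If \(e\) holds, then \(\Two/d \in \clD_n\).
  \end{claim*}
  \begin{claimproof}
    Let \(q\) be a generic proposition other than \(d\). By (G2) and
    \cref{generic-closure}(i), the type \(\Two\) and the propositions
    \((x = y) \lor d\) are \(q\)-null. So \(\Two/d\) is \(q\)-null by
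    \cref{generic-closure}(ii). This gives all the nullity conditions, and also
    \eqref{switch} for every index other than \(m\). For the index \(m\),
    condition \eqref{switch} holds because \(e\) does.
  \end{claimproof}
  By assumption, \(R_d\) has a coequalizer \(Q \in \clD_n\). Let \(a,b : Q\) be
  the images of the two elements of \(\Two\), so that \(d \to (a = b)\). By
  \eqref{switch}, either \(e\) holds, and we are done, or \(Q\) is
  \(d\)-separated. In the second case we get \(a = b\).

  We use this equation to show that \(e\) implies \(d\). If \(e\) holds, then by
  the claim the universal property of \(Q\) applies to \(\eta : \Two \to \Two/d\).
  So there is a map \(Q \to \Two/d\) sending \(a\) to \(\eta(0)\) and \(b\) to
  \(\eta(1)\). Hence \(\eta(0) = \eta(1)\), which means that \(d\) holds.
  Finally, \(d\) is \(e\)-null by (G2), and so from \(e \to d\) we conclude
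  \(d\).
\end{proof}

We are now ready to prove our main result.

\begin{theorem}\label{main}
  Let the natural numbers be partitioned into three sets \(E\), \(S\) and \(D\),
  any of which may be empty. Then \(\UF\) is consistent with all of the
  following axioms at once:
  \begin{enumerate}[(i)]
  \item \(\Eff_n\), for \(n \in E\);
  \item \(\Coeq_n\) and \(\lnot\Eff^\Two_n\), for \(n \in S\);
  \item \(\lnot\Coeq^\Two_n\), for \(n \in D\).
  \end{enumerate}
\end{theorem}
\begin{proof}
  Let \(G_n\) be \(\clE_n\), \(\clS_n\) or \(\clD_n\) according to whether \(n\)
  is in \(E\), \(S\) or \(D\). This is a hierarchy in \(\Gen\) by
  \cref{is-hierarchy}, and the axioms hold in it by \cref{kind-E,kind-S,kind-D}.
  Now apply \cref{relativization,gen-consistent}.
\end{proof}

Taking \(D\) to be the set of all natural numbers, it is consistent that set
replacement fails in every universe and that none of the categories of sets has
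coequalizers. Taking \(D = \{n\}\) and \(S = \emptyset\), we see that effective
quotients in all other universes do not give coequalizers in \(\U_n\). In
general, every Boolean combination of the principles \(\Eff_n\) and \(\Coeq_n\)
that \(\UF\) proves is a classical consequence of the implications
\(\Eff_n \to \Coeq_n\).

In the following examples we assume \(\lnot\Eff^\Two_n\), which by \cref{main}
is consistent for all \(n\) simultaneously.

\begin{example}[Ordinals need not be directed]
  Given small set quotients, the ordinals in \(\U_n\) have suprema of all
  families indexed by types in \(\U_n\)~\cite[Theorem~5.8]{deJongEscardo2023}.
  This hypothesis cannot be dropped: under \(\lnot\Eff^\Two_n\), it is false
  that any two ordinals in \(\U_n\) have an upper bound in \(\U_n\).
  \begin{claimproof}
    Recall that an ordinal is a set with a transitive, extensional and
    well-founded order. Ordinals are compared by \emph{simulations}, that is,
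    order-preserving maps \(f\) such that every predecessor of \(f(x)\) is the
    image of a predecessor of \(x\). Let \(P : \Omega_n\), and consider the
    ordinal \(\Two\) with \(0 < 1\) and the ordinal \(P + \One\) with
    \(\inl(z) < \inr(\star)\). Suppose that we have simulations
    \(f : \Two \to \gamma\) and \(g : P + \One \to \gamma\) with
    \(\gamma : \U_n\).

    If \(z : P\), then neither \(f(0)\) nor \(g(\inl(z))\) has predecessors, so
    they are equal by extensionality. Then \(f(1)\) and \(g(\inr(\star))\) have
    the same predecessors, and are equal too. Conversely, if
    \(f(1) = g(\inr(\star))\), then \(g(\inr(\star))\) has a predecessor, and so
    \(P\) holds. By \cref{two-mod-P}, upper bounds of pairs would therefore give
    \(\Eff^\Two_n\).
  \end{claimproof}
\end{example}

\begin{example}[Iterative sets need not satisfy pairing]
  The \emph{iterative sets} over \(\U_n\) are the well-founded trees
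  \(\ssup(Y,\varphi)\), with \(Y : \U_n\), whose branching maps \(\varphi\) are
  hereditarily embeddings~\cite{Gylterud2018}. They form a set, and two of them
  are equal when they have the same members, the members of
  \(\ssup(Y,\varphi)\) being the values of \(\varphi\). Under
  \(\lnot\Eff^\Two_n\), they do not satisfy the pairing axiom.
  \begin{claimproof}
    For \(P : \Omega_n\), the iterative sets \(\ssup(\One,\lambda z.\emptyset)\)
    and \(\ssup(P,\lambda z.\emptyset)\) are equal if and only if \(P\) holds.
    Suppose that both are members of \(\ssup(Y,\varphi)\). As \(\varphi\) is an
    embedding, \(Y\) is a set in \(\U_n\) with two points whose equality is
    equivalent to \(P\). So pairing would give \(\Eff^\Two_n\), again by
    \cref{two-mod-P}.
  \end{claimproof}
\end{example}

\section{Quotients With Resizing}\label{with-resizing}

By \cref{voevodsky}, resizing implies \(\Eff_n\) for all \(n \geq 1\). We now
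show that it does not imply \(\Eff_0\), and that the real numbers provide a
counterexample.

\subsection{The Real Numbers}

\begin{definition}[Cauchy reals \(\Real\)]
  A \emph{Cauchy sequence} is a map \(x : \Nat \to \Rat\) with
  \(|x_i - x_j| \leq 2^{-i}\) whenever \(i \leq j\). Two Cauchy sequences \(x\)
  and \(y\) are \emph{equivalent} if \(|x_i - y_i| \leq 2^{1-i}\) for all \(i\).
  We write \(\Real : \U_1\) for the quotient and \([x]\) for the class of \(x\),
  and we identify a rational with the class of its constant sequence.
\end{definition}

We code the rationals and their arithmetic in \(\Nat\). The type of Cauchy
sequences and its equivalence relation then live in \(\U_0\), and are defined
without mentioning universes.

\begin{definition}[\(\WLPO\)]
  The \emph{weak limited principle of omniscience} says that
  \(\prod_{i : \Nat}\alpha_i = 0\) is decidable for every
  \(\alpha : \Nat \to \Two\).
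\end{definition}

The next two lemmas are versions of well-known facts of constructive
mathematics.

\begin{lemma}\label{not-wlpo}
  The theory \(\IUF + \lnot\WLPO\) is consistent.
\end{lemma}
\begin{proof}
  Apply \cref{topos-models} to the \(\infty\)-topos of sheaves on Cantor space.
  Since \(\WLPO\) mentions only sets, its truth value is the open set computed
  in the ordinary topos of sheaves. We show that this open set omits every point
  \(x\).

  Let \(\alpha(y)_i = 1\) if \(i\) is even and is the first position at which
  \(y\) differs from \(x\), and let \(\alpha(y)_i = 0\) otherwise. This is
  continuous in \(y\), and so defines a global element of \(\Nat \to \Two\). The
  truth value \(O\) of \(\prod_i \alpha_i = 0\) is the interior of the zero set
  of \(\alpha\). It consists of the points that first differ from \(x\) at an
  odd position. So \(x\) lies in the closure of \(O\) but not in \(O\). Hence it
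  is neither in \(O\) nor in the negation of \(O\).
\end{proof}

\begin{lemma}\label{nat-null}
  If \(\lnot\WLPO\) holds, then \(\Nat\) is \(\Real\)-null.
\end{lemma}
\begin{proof}
  Let \(f : \Real \to \Nat\). We show that \(f = \const(f(0))\), from which it
  follows that evaluation at \(0\) is inverse to \(\const\).
  \begin{claim*}
    There is no Cauchy sequence \(x\) with \(f(x_j) \neq f([x])\) for all \(j\).
  \end{claim*}
  \begin{claimproof}
    Suppose that \(x\) is one, and let \(\alpha : \Nat \to \Two\). Let \(k(i)\)
    be the least \(j \leq i\) with \(\alpha_j = 1\), or \(i\) if there is none,
    and put \(y_i \defeq x_{k(i)}\). For \(i \leq i'\), we have \(k(i) = k(i')\)
    or \(k(i) = i \leq k(i')\), and so \(y\) is a Cauchy sequence. If \(\alpha\)
    is constantly \(0\), then \(y = x\). If \(j\) is least with
    \(\alpha_j = 1\), then \([y] = x_j\), and so \(f([y]) \neq f([x])\). Hence
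    \(\prod_i \alpha_i = 0\) is equivalent to the decidable proposition
    \(f([y]) = f([x])\). This gives \(\WLPO\), a contradiction.
  \end{claimproof}
  Suppose that \(a_0\) and \(b_0\) are rationals with \(|a_0 - b_0| \leq 1\) and
  \(f(a_0) \neq f(b_0)\). Obtain \((a_{i+1},b_{i+1})\) from \((a_i,b_i)\) by
  letting their midpoint \(c\) replace \(a_i\) if \(f(c) = f(a_0)\), and \(b_i\)
  otherwise. Then \(a\) and \(b\) are equivalent Cauchy sequences, and
  \(f(a_i) = f(a_0) \neq f(b_i)\) for all \(i\). If \(f([a]) = f(a_0)\), then
  \(b\) contradicts the claim, and otherwise \(a\) does.

  As \(\Nat\) has decidable equality, \(f\) therefore agrees on any two
  rationals at distance at most~\(1\), and so it has the value \(f(0)\) at every
  rational. By the claim and decidability again, \(f([x]) = f(0)\) for every
  Cauchy sequence \(x\).
\end{proof}

\begin{theorem}\label{reals-large}
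  The theory \(\UF\) with resizing is consistent with the statement that every
  map from \(\Real\) to a type in \(\U_0\) is constant.
\end{theorem}
\begin{proof}
  We work in \(\IUF + \lnot\WLPO\), where \(\Real\) has a copy in \(\U_0\). Let
  \(G_0\) be the class of \(\Real\)-null types, and let \(G_n\) be the class of
  all types for \(n \geq 1\). As \(\Real\) is pointed, every proposition is in
  \(G_0\). So \(G\) is a hierarchy, by \cref{null-closure,nat-null}, and
  resizing holds in it.

  The relativization of \(\Real\) is an effective quotient of the same type of
  Cauchy sequences by the same relation, and hence is equivalent to \(\Real\).
  So the statement holds in \(G\) by the definition of \(G_0\). Now apply
  \cref{relativization,not-wlpo}.
\end{proof}

\begin{remark}\label{reals-remark}
  In the theory of \cref{reals-large}, no type in \(\U_0\) receives an injection
  from \(\Real\). So \(\U_0\) contains no copy of the Cauchy reals or of the
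  Dedekind reals, and no Cauchy complete Archimedean ordered field. In
  particular, \(\Eff_0\) is false. By \cref{voevodsky}, it also follows that
  propositional resizing does not imply that \(\Omega_0\) has a copy in
  \(\U_0\).
\end{remark}

\subsection{Optimal Universe Levels}

We end by showing that none of the three bounds in \cref{voevodsky} can be
improved.

\begin{definition}[\(\Quot(m,n,k)\)]
  The principle \(\Quot(m,n,k)\) says that every \(\Omega_n\)-valued equivalence
  relation on a type in \(\U_m\) has an effective quotient in \(\U_k\).
\end{definition}

\begin{theorem}\label{levels}
  The principle \(\Quot(m,n,k)\) is provable
  \begin{enumerate}[(i)]
  \item in \(\UF\) if and only if \(k \geq \max(m,n+1)\);
  \item in \(\UF\) with resizing if and only if \(k \geq \max(m,1)\);
  \item in \(\IUF\) if and only if \(k \geq m\).
  \end{enumerate}
\end{theorem}
\begin{proof}
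  The conditions are sufficient by \cref{voevodsky}. If \(k < m\), then the
  principle fails in the \(\infty\)-topos of spaces, which is a model of all
  three theories. Indeed, a discrete space of cardinality \(\kappa_k\) lies in
  \(\U_m\) and has no copy in \(\U_k\), and it is its own quotient by its
  equality relation, resized to \(\Omega_n\).

  If \(k \leq n\), then the principle implies \(\Eff^\Two_n\), which \(\UF\)
  does not prove by \cref{main}. If \(k = 0\), then it gives a copy of \(\Real\)
  in \(\U_0\), which resizing does not provide by \cref{reals-large} and
  \cref{reals-remark}.
\end{proof}

\section{Conclusion and Future Work}\label{conclusion}

We have shown that univalence, propositional truncations and W-types do not
suffice to construct small set quotients, or even coequalizers of sets, in any
universe, and that Voevodsky's construction achieves the best possible universe
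level. Set replacement is therefore a separate assumption at each level, and
some such assumption is needed for basic facts about ordinals and iterative
sets.

Some questions remain. We do not know whether resizing implies \(\Coeq_0\). The
proof of \cref{kinds-closure} for \(\clD_0\) needs every small type to be
\(e_{0,m}\)-null, which is impossible when all propositions are small. Our
W-types compute only up to an identification. Relativization preserves a
judgemental computation rule, so our theorems would extend to that rule given
models of \(\Gen\) and of \(\IUF + \lnot\WLPO\) that support it. Finally, we
have not treated judgementally cumulative universes, for which the proofs of
membership in the classes \(G_n\) would have to be chosen coherently across
levels.

\begin{thebibliography}{99}

\bibitem{AhrensCapriottiSpadotti2015}
B.~Ahrens, P.~Capriotti and R.~Spadotti.
Non-wellfounded trees in homotopy type theory.
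In \emph{TLCA 2015}, volume~38 of \emph{LIPIcs}, 2015.

\bibitem{BezemEtAl2026}
M.~Bezem, T.~Coquand, P.~Dybjer and M.\,H.~Escard\'o.
There are more groups in the next universe.
arXiv:2612.44753, 2026.

\bibitem{BoulierPedrotTabareau2017}
S.~Boulier, P.-M.~P\'edrot and N.~Tabareau.
The next 700 syntactical models of type theory.
In \emph{CPP 2017}. ACM, 2017.

\bibitem{ChristensenEtAl2020}
J.\,D.~Christensen, M.~Opie, E.~Rijke and L.~Scoccola.
Localization in homotopy type theory.
\emph{Higher Structures}, 4(1), 2020.

\bibitem{CoquandHuberMortberg2018}
T.~Coquand, S.~Huber and A.~M\"ortberg.
On higher inductive types in cubical type theory.
In \emph{LICS 2018}. ACM, 2018.

\bibitem{CoquandRuchSattler2021}
T.~Coquand, F.~Ruch and C.~Sattler.
Constructive sheaf models of type theory.
\emph{Mathematical Structures in Computer Science}, 31(9), 2021.

\bibitem{deJongEscardo2021}
T.~de~Jong and M.\,H.~Escard\'o.
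Domain theory in constructive and predicative univalent foundations.
In \emph{CSL 2021}, volume~183 of \emph{LIPIcs}, 2021.

\bibitem{deJongEscardo2023}
T.~de~Jong and M.\,H.~Escard\'o.
On small types in univalent foundations.
\emph{Logical Methods in Computer Science}, 19(2):8:1--8:33, 2023.

\bibitem{deJongEscardo2026}
T.~de~Jong and M.\,H.~Escard\'o.
Examples and counterexamples of injective types.
arXiv:2601.12536, 2026.

\bibitem{Escardo2019}
M.\,H.~Escard\'o.
Introduction to univalent foundations of mathematics with Agda.
arXiv:1911.00580, 2019.

\bibitem{Escardo2021}
M.\,H.~Escard\'o.
Injective types in univalent mathematics.
\emph{Mathematical Structures in Computer Science}, 31(1), 2021.

\bibitem{Goernemann1971}
S.~G\"ornemann.
A logic stronger than intuitionism.
\emph{The Journal of Symbolic Logic}, 36(2), 1971.

\bibitem{Gylterud2018}
H.\,R.~Gylterud.
From multisets to sets in homotopy type theory.
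\emph{The Journal of Symbolic Logic}, 83(3), 2018.

\bibitem{Johnstone2002}
P.\,T.~Johnstone.
\emph{Sketches of an Elephant: A Topos Theory Compendium}.
Oxford University Press, 2002.

\bibitem{Li2015}
N.~Li.
\emph{Quotient Types in Type Theory}.
PhD thesis, University of Nottingham, 2015.

\bibitem{Rijke2017}
E.~Rijke.
The join construction.
arXiv:1701.07538, 2017.

\bibitem{Rijke2022}
E.~Rijke.
\emph{Introduction to Homotopy Type Theory}.
arXiv:2212.11082, 2022.

\bibitem{RijkeShulmanSpitters2020}
E.~Rijke, M.~Shulman and B.~Spitters.
Modalities in homotopy type theory.
\emph{Logical Methods in Computer Science}, 16(1), 2020.

\bibitem{RijkeSpitters2015}
E.~Rijke and B.~Spitters.
Sets in homotopy type theory.
\emph{Mathematical Structures in Computer Science}, 25(5), 2015.

\bibitem{Shulman2018}
M.~Shulman.
Impredicative encodings, part~3, 2018.
\url{https://homotopytypetheory.org/2018/11/26/impredicative-encodings-part-3/}.

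\bibitem{Shulman2019}
M.~Shulman.
All \((\infty,1)\)-toposes have strict univalent universes.
arXiv:1904.07004, 2019.

\bibitem{Uemura2019}
T.~Uemura.
Cubical assemblies, a univalent and impredicative universe and a failure of
propositional resizing.
In \emph{TYPES 2018}, volume~130 of \emph{LIPIcs}, 2019.

\bibitem{HoTTbook}
The Univalent Foundations Program.
\emph{Homotopy Type Theory: Univalent Foundations of Mathematics}.
Institute for Advanced Study, 2013.

\bibitem{Voevodsky2011}
V.~Voevodsky.
Resizing rules -- their use and semantic justification.
Slides of a talk at TYPES, Bergen, 2011.

\bibitem{Voevodsky2015}
V.~Voevodsky.
An experimental library of formalized mathematics based on the univalent
foundations.
\emph{Mathematical Structures in Computer Science}, 25(5), 2015.

\end{thebibliography}

\end{document}
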